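\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\CS}{\mathcal S}
\newcommand{\RD}{\mathrm D}
\newcommand{\RF}{\mathrm F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\oL}{\operatorname{L}}
\newcommand{\oM}{\operatorname{M}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\od}{\,\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\begin{document}

\title[Full theta lifts without Howe duality]{Poles of Godement-Jacquet L-functions and full theta lifts, without Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
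\subjclass[2020]{22E50}
\keywords{Godement-Jacquet L-function, theta lift}

\begin{abstract}
Fang, Sun and Xue used Howe duality to show that the poles of a local Godement-Jacquet L-function detect the equivariant distributions carried by singular matrices. We prove their theorem directly, for all local fields and division algebras, by factoring one zeta integral. We also recover the irreducibility of the full theta lifts of generic representations, without Rankin-Selberg L-functions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\RF$ is a local field, $\RD$ is a central division $\RF$-algebra with $\dim_\RF\RD=d^2$, and $G:=\GL_n(\RD)$ with $n\geq 1$. For a square matrix $x$ over $\RD$, set
\[
 \abs{x}:=\abs{\det x}_\RF^{d},
\]
where $\det$ is the reduced norm. Then $\abs g$ is the modulus of $g\in G$ acting on $\RD^n$, and we use the Haar measure $\abs{x}^{-n}\od x$ on $G$. Let $\CS^\circ\subset\CS$ be the Schwartz-Bruhat spaces of $G$ and of $\oM_n(\RD)$. The group $G\times G$, whose two factors we call $G_1$ and $G_2$, acts on them by
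\[
 ((g,h).\phi)(x):=\abs{g^{-1}h}^{n/2}\phi(g^{-1}xh).
\]

All representations are smooth. For archimedean $\RF$, irreducible representations are Casselman-Wallach representations, linear maps are continuous, bilinear forms are separately continuous, $\hot$ is the completed projective tensor product, and coinvariant spaces are made Hausdorff. For non-archimedean $\RF$, representations carry no topology and these notions are the algebraic ones.

Fix an irreducible representation $\sigma$ of $G$, with contragredient $\sigma^\vee$. Its full theta lifts are the coinvariant spaces
\[
 \Theta_i(\sigma):=(\CS\hot\sigma^\vee)_{G_i}\qquad(i=1,2),
\]
on which the other copy of $G$ acts. Our purpose is to give a simpler proof of the following theorem of Fang, Sun and Xue \cite[Theorem 1.3]{FSX}.

\begin{thm}\label{main}
Each of these conditions implies the other three.
\begin{itemize}
\item[(a)] The Godement-Jacquet L-function $\oL(s,\sigma)$ is holomorphic at $s=1/2$.
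\item[(b)] $\Hom_{G_1}(\CS/\CS^\circ,\sigma)=0$.
\item[(c)] $\Hom_{G_2}(\CS/\CS^\circ,\sigma^\vee)=0$.
\item[(d)] $\Hom_{G\times G}(\CS/\CS^\circ,\sigma\hot\sigma^\vee)=0$.
\end{itemize}
When they hold, $\Theta_1(\sigma)\cong\sigma^\vee$ and $\Theta_2(\sigma^\vee)\cong\sigma$. In particular these two lifts are irreducible.
\end{thm}

The proof in \cite{FSX} rests on Howe duality for the pair $(G,G)$, due to Howe \cite{Ho} for archimedean $\RF$ and to M\'inguez \cite{Mi} otherwise, and on the finite length of full theta lifts. The later work \cite{CLLTZ,Wu} on pairs of unequal rank also starts from Howe duality. For non-archimedean $\RF$, Droschl \cite{Dr} reproves Howe duality by means of $\rho$-derivatives, and goes on to determine the order of the pole.

We use neither Howe duality nor finite length. The proof of Theorem \ref{main} also needs no Jacquet modules, no analysis of $K$-types and no classification of representations. Apart from the basic analytic properties of the zeta integrals, it uses only general facts about distributions and smooth vectors. Everything follows from the next statement.

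\begin{prp}\label{key}
Suppose that some nonzero $G_1$-invariant bilinear form $B$ on $\CS\times\sigma^\vee$ vanishes on $\Cc(G)\times\sigma^\vee$. Then $s=1/2$ is a pole of $\oL(s,\sigma)$.
\end{prp}

The idea is as follows. Let $n-r$ be the largest rank that occurs in the support of $B$. Then $B$ yields a generalized matrix coefficient of $\sigma$ which, up to a power of $\abs x$, depends only on $n-r$ columns of $x$. For a suitable test function, the zeta integral of this coefficient is a product, and one factor is
\[
 \int_{\oM_r(\RD)}\phi_0(a)\abs a^{t-r}\od a,\qquad s=\tfrac12+td.
\]
This factor does not involve $\sigma$, and it has a pole at $t=0$.

As in \cite{FSX}, the Fourier transform turns Theorem \ref{main} into a symmetric statement.

\begin{cor}\label{sym}
If at least one of $\oL(s,\sigma)$ and $\oL(s,\sigma^\vee)$ is holomorphic at $s=1/2$, then $\Theta_1(\sigma)$ and $\Theta_2(\sigma)$ are both isomorphic to $\sigma^\vee$.
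\end{cor}

To apply this to generic representations, one needs \cite[Proposition 1.6]{FSX}.

\begin{prp}\label{generic}
For a generic irreducible representation $\sigma$ of $\GL_n(\RF)$, the point $s=1/2$ is not a common pole of $\oL(s,\sigma)$ and $\oL(s,\sigma^\vee)$.
\end{prp}

The original proof computes Rankin-Selberg L-functions case by case, and then applies a reducibility criterion of Casselman and Shahidi \cite{CS}. In Section \ref{secgen}, a finite dimensional representation of $\GL_2(\RF)$ replaces both steps. Corollary \ref{sym} and Proposition \ref{generic} together give \cite[Theorem 1.7]{FSX}.

\begin{thm}
Both full theta lifts of a generic irreducible representation $\sigma$ of $\GL_n(\RF)$ are isomorphic to $\sigma^\vee$.
\end{thm}

Several ingredients are borrowed. The easy implications of Theorem \ref{main} (from (b) or (c) to (d), and from (d) to (a)), and the reduction of Proposition \ref{generic} to two factors, are as in \cite{FSX}. The case $G=\GL_1(\RF)$ goes back to Weil \cite{We}. Passing to the leading transversal part of a distribution is Bruhat's method \cite{Br}. The stratification by rank is standard in this subject (see \cite{Mi}), and the block coordinates of Section \ref{seckey} are classical; they occur in \cite{Dr} as a case of the local structure theorem. What we have not seen elsewhere is the direct passage from a singular distribution to a pole, in Lemmas \ref{coefficient} and \ref{factor}.

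\section{A proof of Theorem \ref{main}}

In this section we assume Proposition \ref{key}, whose proof is given in Section \ref{seckey}. For $\phi\in\CS$, $\lambda\in\sigma^\vee$ and $v\in\sigma$, write the zeta integral in the variable $t=(s-\frac12)/d$:
\[
 \oZ(\phi,\lambda,v;t):=\int_G\phi(g)\la g.v,\lambda\ra\abs g^{t+n/2}\od g .
\]
It is entire when $\phi\in\CS^\circ$. We quote \cite[Theorems 3.3 and 8.7]{GJ}; see \cite{Li} for the archimedean continuity. No uniqueness assertion is included.

\begin{thm}\label{gj}
There is a right half plane on which all these integrals converge absolutely. The quotient
\[
 \oZ^\circ(\phi,\lambda,v;t):=\oZ(\phi,\lambda,v;t)/\oL(\tfrac12+td,\sigma)
\]
extends to an entire function of $t$, which is continuous in $(\phi,\lambda,v,t)$ if $\RF$ is archimedean. For every $t\in\C$, the trilinear form $\oZ^\circ(\cdot,\cdot,\cdot\,;t)$ is nonzero.
\end{thm}

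We use two general facts, for the groups $G$ and $G\times G$. Both are trivial for non-archimedean $\RF$.
\begin{itemize}
\item[(S1)] A smooth Fr\'echet representation is spanned by the vectors $f.w$, with $f$ a test function on the group and $w$ in the representation \cite[Theorem 3.3]{DM}.
\item[(S2)] If $\pi$ is irreducible and $\xi$ is a linear functional on $\pi^\vee$, then $f\mapsto f.\xi$ maps test functions continuously into $\pi$ \cite[Section 3]{SZ}.
\end{itemize}

The form $\oZ^\circ(\cdot,\cdot,\cdot\,;0)$ is $G\times G$-invariant, so it maps $\CS$ equivariantly to the dual of $\sigma^\vee\hot\sigma$. By (S1), (S2) and the closed graph theorem, this map is a nonzero homomorphism
\[
 T:\CS\to\sigma\hot\sigma^\vee .
\]

We also need a familiar form of Frobenius reciprocity (\emph{cf.} \cite{Br} and \cite[Lemma 2.5]{FSX}).

\begin{lem}\label{frob}
Let $V$ be a representation of $G$, Fr\'echet if $\RF$ is archimedean. For each $G_1$-invariant bilinear form $B$ on $\Cc(G)\times V$, there is a linear functional $\xi$ on $V$ with
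\[
 B(f,w)=\int_G f(g)\,\xi(g^{-1}.w)\abs g^{n/2}\od g .
\]
\end{lem}

\begin{proof}
By the kernel theorem, $B$ extends to an invariant functional on $\Cc(G,V)$. Put $\Phi_{f,w}(g):=f(g)\abs g^{-n/2}g.w$. The group acts on $\Phi_{f,w}$ by translating $f$ and leaving $w$ alone. Invariant distributions on $G$ are multiples of the Haar measure, so $B(\Phi_{f,w})=\xi(w)\int_G f(g)\od g$ for a linear functional $\xi$. Thus
$B(\Phi)=\int_G\xi(g^{-1}.\Phi(g))\abs g^{n/2}\od g$ holds for the functions $\Phi_{f,w}$. They span a dense subspace, so it holds for all $\Phi$.
\end{proof}

\begin{lem}\label{forward}
Condition (a) implies (b), (c) and the two isomorphisms of Theorem \ref{main}.
\end{lem}

\begin{proof}
Condition (b) is immediate from Proposition \ref{key}. Contracting $\oL(\frac12,\sigma)\,T(\phi)$ with $\lambda\in\sigma^\vee$ defines a homomorphism $\zeta:\Theta_1(\sigma)\to\sigma^\vee$ such that
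\[
 \zeta(f\otimes\lambda)=\int_G f(g)\abs g^{n/2}\,g^{-1}.\lambda\od g\qquad(f\in\Cc(G)).
\]
It is onto by (S1). Let $B$ be a linear functional on $\Theta_1(\sigma)$. Lemma \ref{frob} gives a functional $\xi$ on $\sigma^\vee$ such that $B-\xi\circ\zeta$ vanishes on $\Cc(G)\times\sigma^\vee$. Proposition \ref{key} then forces $B=\xi\circ\zeta$. So every functional kills $\ker\zeta$, and $\zeta$ is an isomorphism by the Hahn-Banach and open mapping theorems.

The remaining assertions follow by transposition, which is an anti-isomorphism $\oM_n(\RD)\to\oM_n(\RD^{\mathrm{op}})$. Identify $G$ with $\GL_n(\RD^{\mathrm{op}})$ by $g\mapsto({}^tg)^{-1}$, and let $\sigma'$ be the representation of the latter group that corresponds to $\sigma^\vee$. Transposition exchanges the actions of $G_1$ and $G_2$ on Schwartz functions, and it carries the zeta integrals of $\sigma$ to those of $\sigma'$. Hence $\sigma'$ satisfies (a). The first paragraph, applied to $\sigma'$, gives (c) and $\Theta_2(\sigma^\vee)\cong\sigma$.
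\end{proof}

A nonzero map to $\sigma\hot\sigma^\vee$ stays nonzero after a suitable functional is applied to either factor. So each of (b) and (c) implies (d). If (a) fails, then $T$ kills $\CS^\circ$, because the zeta integrals of $\CS^\circ$ are entire; hence (d) fails. With Lemma \ref{forward}, this proves Theorem \ref{main}.

The Fourier transform attached to the reduced trace form on $\oM_n(\RD)$ is an automorphism of $\CS$. By a change of variables, it takes $(g,h).\phi$ to $(h,g).\widehat\phi$. Therefore $\Theta_1(\sigma)\cong\Theta_2(\sigma)$, and Corollary \ref{sym} follows from Theorem \ref{main} for $\sigma$ or for $\sigma^\vee$.

\section{A proof of Proposition \ref{key}}\label{seckey}

For archimedean $\RF$, a \emph{polynomial} on an $\RF$-vector space means a complex valued polynomial function on the underlying real space. For non-archimedean $\RF$, it means a constant. A \emph{generalized coefficient} of $\sigma$ is a finite sum
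\[
 c(g)=\sum_i q_i(g)\,\xi_i(g^{-1}.\lambda),
\]
where $\lambda\in\sigma^\vee$, the $q_i$ are polynomials on $\oM_n(\RD)$, and the $\xi_i$ are linear functionals on $\sigma^\vee$. This is a continuous function on $G$. Put
\[
 \oZ(\phi,c;t):=\int_G\phi(g)c(g)\abs g^{t+n/2}\od g\qquad(\phi\in\CS).
\]
These integrals have no more poles than the ordinary ones.

\begin{lem}\label{nonew}
If $\oZ(\phi,c;t)$ converges absolutely on a right half plane, then its quotient by $\oL(\frac12+td,\sigma)$ extends to an entire function.
\end{lem}

\begin{proof}
If $\RF$ is non-archimedean, then $c(g)=\xi(g^{-1}.\lambda)$ for a single $\xi$. Average $\xi$ over a compact open subgroup of $G_2$ fixing $\phi$. This replaces $\xi$ by a vector of $\sigma$ without changing the integral, and Theorem \ref{gj} applies.

If $\RF$ is archimedean, each term of $c$ has moderate growth, so its integral against any Schwartz function converges on a right half plane. Absorbing $q_i$ into $\phi$, we may assume that $c(g)=\xi(g^{-1}.\lambda)$. By (S1), we may also assume that $\phi=\int_G f(h)\,(1,h).\phi'\od h$ with $f\in\Cc(G)$ and $\phi'\in\CS$. Then
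\[
 \oZ(\phi,c;t)=\oZ(\phi',\lambda,v_t;t),\qquad v_t:=\int_G f(h)\abs h^{-t}\,h^{-1}.\xi\od h .
\]
By (S2), $v_t$ is an entire function with values in $\sigma$. Theorem \ref{gj} applies again.
\end{proof}

Given a decomposition $n=k+r$ with $k\geq0$ and $r\geq1$, write
\[
 x=(y,z)=\begin{pmatrix}y_1&z_1\\ y_2&z_2\end{pmatrix}\in\oM_n(\RD),
\]
where $y$ consists of the first $k$ columns and $y_1$ is a $k\times k$ matrix. Let $Y$ be the set of $n\times k$ matrices of rank $k$. (If $k=0$, then $Y$ is a point and $\abs{y_1}=1$.) When $y_1$ is invertible,
\begin{equation}\label{schur}
 \abs x=\abs{y_1}\,\abs{a},\qquad\text{where } a:=z_2-y_2y_1^{-1}z_1\in\oM_r(\RD),
\end{equation}
and $x$ has rank $k$ exactly when $a=0$.

\begin{lem}\label{coefficient}
Under the hypothesis of Proposition \ref{key}, there are a decomposition $n=k+r$ as above and a nonzero continuous function $u$ on $Y$ such that
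\begin{equation}\label{shape}
 c(x):=u(y)\abs x^{n/2-r}
\end{equation}
is a generalized coefficient of $\sigma$.
\end{lem}

\begin{proof}
The support of $B$ in $\oM_n(\RD)$ is nonempty and disjoint from $G$. Let $k<n$ be the largest rank of its elements. Permutations of the columns commute with $G_1$, so we may assume that the support meets the open set $U:=\{(y,z): y\in Y\}$. Inside $U$, the support lies in the closed submanifold
\[
 X:=\{(y,yb): y\in Y,\ b\in\oM_{k\times r}(\RD)\}\cong Y\times\oM_{k\times r}(\RD)
\]
of matrices of rank $k$. Note that $G_1$ moves $y$ and fixes $b$.

Let $G$ act on polynomials by $(g.p)(x)=p(g^{-1}x)$. We claim that for some finite dimensional $G$-stable space $E$ of polynomials, the expression
\begin{equation}\label{lead}
 B(p\phi,\lambda)\qquad(p\in E,\ \phi\in\Cc(U),\ \lambda\in\sigma^\vee)
\end{equation}
is not identically zero, and depends on $\phi$ only through $\phi|_X$.

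For non-archimedean $\RF$, take $E=\C$. For archimedean $\RF$, let $I$ be the ideal of polynomials vanishing on $X$. Locally on $U$, the manifold $X$ is cut out by elements of $I$ with independent differentials: take the real coordinates of the matrix $a$ in \eqref{schur}, clear denominators, and translate by $G$. Hence $I\cdot\Cc(U)$ is the space of all test functions on $U$ that vanish on $X$. Being continuous, $B$ has finite order as a distribution, uniformly in $\lambda$. So it kills $I^m\cdot\Cc(U)$ for large $m$ \cite[Theorem 2.3.3]{Hor}. Take the largest $m\geq0$ for which it does not, and pick $p_0\in I^m$ such that $B$ does not kill $p_0\cdot\Cc(U)$. The span $E\subset I^m$ of the translates of $p_0$ satisfies the claim.

Restriction $\Cc(U)\to\Cc(X)$ has a linear section, continuous in the archimedean case. So \eqref{lead} is a nonzero invariant bilinear form $A$ on $\Cc(X)\times(E\otimes\sigma^\vee)$. Integration along the fibres of $G\to Y$,
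\[
 (Pf)(y):=\int f(y,z)\abs{(y,z)}^{-r}\od z,
\]
maps $\Cc(G)$ onto $\Cc(Y)$. It commutes with left translations, since $z\mapsto gz$ has modulus $\abs g^r$. Therefore $(f,w)\mapsto A(Pf\otimes\beta,w)$ is a nonzero $G_1$-invariant form, for a suitable $\beta\in\Cc(\oM_{k\times r}(\RD))$. By Lemma \ref{frob},
\begin{equation}\label{cf}
 A(Pf\otimes\beta,w)=\int f(x)c(x)\abs x^{-n/2}\od x,\qquad c(g):=\xi(g^{-1}.w),
\end{equation}
for a functional $\xi$ on $E\otimes\sigma^\vee$. Choose $w=p\otimes\lambda$ with $c\neq0$. Since $(g^{-1}.p)(x)=p(gx)$ is polynomial in $g$, the function $c$ is a generalized coefficient.

By \eqref{cf}, the continuous function $c(x)\abs x^{r-n/2}$ is orthogonal to every test function on $G$ whose integrals over $z$ all vanish. So it depends on $y$ alone.
\end{proof}

\begin{lem}\label{factor}
Let $c$ be given by \eqref{shape}, with $u$ continuous and nonzero. For some $\phi\in\CS$, the integral $\oZ(\phi,c;t)$ converges absolutely for $\operatorname{Re}t>r-1$, and continues meromorphically with a pole at $t=0$.
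\end{lem}

\begin{proof}
The matrices $y$ with $y_1$ invertible form a dense open subset of $Y$. Choose a test function $\psi$ on this subset with $\int\psi(y)u(y)\abs{y_1}^{-r}\od y\neq0$, and a test function $\eta$ on $\oM_{k\times r}(\RD)$ with integral $1$. Let $\varphi$ be the Gaussian $b\mapsto e^{-b\bar b}$ on $\RD$, or the characteristic function of the maximal order of $\RD$, according as $\RF$ is archimedean or not. With $a$ as in \eqref{schur}, put
\[
 \phi(x):=\psi(y)\,\eta(z_1)\,\phi_0(a),\qquad \phi_0(a):=\prod_{i,j}\varphi(a_{ij}).
\]
Then $\phi\in\CS$. Replacing the variable $z_2$ by $a$ gives
\[
 \oZ(\phi,c;t)=\int\phi(x)u(y)\abs x^{t-r}\od x
 =\int_Y\psi(y)u(y)\abs{y_1}^{t-r}\od y\cdot\int_{\oM_r(\RD)}\phi_0(a)\abs a^{t-r}\od a .
\]
The first factor is entire, and nonzero at $t=0$.

For the second factor, use the Iwasawa decomposition of $\GL_r(\RD)$. The function $\phi_0$ is left invariant under the standard maximal compact subgroup, and $\prod_j\abs{b_{jj}}^{-j}\prod_{i\leq j}\od b_{ij}$ is a right Haar measure on the upper triangular group. So the second factor is a positive multiple of
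\[
 \gamma(t)\gamma(t-1)\cdots\gamma(t-r+1),\qquad \gamma(t):=\int_\RD\varphi(b)\abs b^{t-1}\od b .
\]
Up to a constant, $\gamma(t)$ is $\Gamma(\frac t2\dim_\R\RD)$ or $(1-q_\RD^{-t})^{-1}$, where $q_\RD$ is the order of the residue field of $\RD$. In both cases $\gamma$ has a pole at $0$ and has no zeros.
\end{proof}

Lemmas \ref{coefficient} and \ref{factor} produce an integral $\oZ(\phi,c;t)$ with a pole at $t=0$. By Lemma \ref{nonew}, $\oL(s,\sigma)$ has a pole at $s=1/2$. This proves Proposition \ref{key}.

\section{A proof of Proposition \ref{generic}}\label{secgen}

Now $\RD=\RF$. Put $\nu:=\abs{\,\cdot\,}_\RF$, and write $\times$ for normalized induction from a block upper triangular subgroup. We start from the same standard facts as \cite{FSX}. An irreducible representation is generic if and only if it is a product $\delta_1\times\cdots\times\delta_\ell$ of essentially square integrable irreducible representations (\cite[Theorem 9.7]{Ze}; \cite{Ko} and \cite[Theorem 6.2]{Vo}). The factors of an irreducible product may be permuted, and its L-function is $\prod_i\oL(s,\delta_i)$ \cite{GJ,Ja}.

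\begin{lem}\label{ds}
Let $\delta$ be an essentially square integrable irreducible representation of $\GL_m(\RF)$ such that $\oL(s,\delta)$ has a pole at $1/2$. Then there are characters $\chi_1,\dots,\chi_m$ of $\RF^\times$ such that
\begin{equation}\label{emb}
 \delta\subset\chi_1\times\cdots\times\chi_m,\qquad
 \delta^\vee\subset\chi_m^{-1}\times\cdots\times\chi_1^{-1},
\end{equation}
and $\chi_1^{-1}\nu^{-1/2}$ is a polynomial on $\RF$. Moreover, $\oL(s,\delta^\vee)$ is holomorphic at $1/2$.
\end{lem}

\begin{proof}
We read off \eqref{emb} from the list of those $\delta$ whose L-function is not $1$ (see \cite{Ja} and \cite[Section 5]{JL}).
\begin{itemize}
\item $\delta$ is a character of $\RF^\times$, or $\RF$ is non-archimedean and $\delta$ is a twisted Steinberg representation. Here $\chi_i=\chi_1\nu^{1-i}$ and $\oL(s,\delta)=\oL(s,\chi_1)$.
\item $\RF=\R$ and $m=2$. Here $(\chi_1/\chi_2)(x)=x^j\operatorname{sgn}(x)$ for an integer $j\geq1$, and $\oL(s,\delta)=\oL(s,\chi_1)\oL(s,\chi_1\operatorname{sgn})$. We are free to twist both characters by $\operatorname{sgn}$.
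\end{itemize}
So we may assume that $\oL(s,\chi_1)$ has a pole at $1/2$. By Tate's formulas, this means that $\chi_1^{-1}\nu^{-1/2}$ is a polynomial. It follows that the absolute value of each $\chi_i$, and hence that of the central character of $\delta$, is a negative power of $\nu$. This cannot be true of $\delta^\vee$ as well, which gives the last assertion.
\end{proof}

For non-archimedean $\RF$, the next lemma is a case of Zelevinsky's theorem on linked segments \cite{Ze}. The proof below works over every local field. Its nonvanishing step is of the kind used in \cite{KKKO}.

\begin{lem}\label{red}
Let $\delta'$ and $\delta$ be essentially square integrable irreducible representations of $\GL_{m'}(\RF)$ and $\GL_m(\RF)$. If $1/2$ is a pole of both $\oL(s,\delta'^\vee)$ and $\oL(s,\delta)$, then $\delta'\times\delta$ is reducible.
\end{lem}

\begin{proof}
Lemma \ref{ds} gives $\delta'\subset\tau'\times\chi'$ and $\delta\subset\chi\times\tau$. Here $\tau'$ and $\tau$ are (possibly empty) products of characters, $\chi'=\nu^{1/2}q$ and $\chi=\nu^{-1/2}p^{-1}$, and $p,q$ are polynomial characters. The function
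\[
 f_0(g):=q(\det g)^{-1}\,(pq)(g_{22})\qquad(g\in\GL_2(\RF))
\]
lies in $\chi'^{-1}\times\chi^{-1}=(\chi'\times\chi)^\vee$, and its right translates span a finite dimensional space. So pairing with $f_0$, which is the functional
$f\mapsto\int_\RF f\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)\od x$,
factors through a finite dimensional quotient $R$ of $\chi'\times\chi$, dual to that space. Consider the composition
\begin{equation}\label{comp}
 \delta'\times\delta\ \subset\ \tau'\times\chi'\times\chi\times\tau\ \longrightarrow\ \Pi:=\tau'\times R\times\tau .
\end{equation}

Regard the middle term as a space of scalar functions on $\GL_{m'+m}(\RF)$. The functional $f\mapsto\int_\RF f(1+xe_{m'+1,m'})\od x$, where $e_{ij}$ is a matrix unit, factors through $\Pi$. The line of integration lies in the lower unipotent radical $\bar U$ of type $(m',m)$. Choose $v'\in\delta'$ and $v\in\delta$ with $v'(1)=v(1)=1$, and $\beta\in\Cc(\bar U)$ with $\beta\geq0$ and $\beta(1)>0$. There is an element of $\delta'\times\delta$, supported on the open cell, whose restriction to $\bar U$ is $\beta\cdot v'\otimes v$. Our functional is positive on this element. Thus \eqref{comp} is nonzero.

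Suppose that $\delta'\times\delta$ is irreducible. Then $\delta'^\vee\times\delta^\vee$ is irreducible and generic, and the dual of \eqref{comp} has dense image in it. So $\Pi^\vee$ has a nonzero Whittaker functional.

However, $\Pi^\vee$ is induced from a finite dimensional representation of a non-minimal parabolic subgroup $Q$. Let $N$ be the upper unitriangular group. Each of the finitely many $N$-orbits in $Q\backslash\GL_{m'+m}(\RF)$ contains a point $Qw$, where $w$ is a permutation other than the longest one. Hence some simple root subgroup $N_\alpha$ satisfies $wN_\alpha w^{-1}\subset N$. It fixes the point $Qw$, and acts unipotently on the fibre and on the normal space there, whereas a generic character is nontrivial on $N_\alpha$. By Bruhat's argument \cite{Br}, no orbit can carry a Whittaker functional. This is a contradiction.
\end{proof}

Finally, let $\sigma=\delta_1\times\cdots\times\delta_\ell$ be generic, and suppose that $1/2$ is a pole of both $\oL(s,\sigma)$ and $\oL(s,\sigma^\vee)$. Then it is a pole of some $\oL(s,\delta_i)$ and of some $\oL(s,\delta_j^\vee)$. Lemma \ref{ds} shows that $i\neq j$, and Lemma \ref{red} shows that $\delta_j\times\delta_i$ is reducible. After moving these two factors to the front, we see that $\sigma$ is reducible. This contradiction proves Proposition \ref{generic}.

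\end{document}
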